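# A short proof of the tight bound on treedepth in terms of pathwidth and longest path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatzel, Joret, Micek, Pilipczuk, Ueckerdt and Walczak proved that every graph of pathwidth less than $a$ with no $2^b$-vertex path has treedepth at most $10ab$. We give a short inductive proof whose only outside ingredient is Menger's theorem. It yields the bound $8ab$, and it needs only *induced* $2^b$-vertex paths to be excluded.

## 1. Introduction

Let $G$ be a graph of pathwidth less than $a$ with no path on $2^b$ vertices. A theorem of Czerwiński, Nadara and Pilipczuk [2] implies that $G$ has treedepth $O(a^2b)$. Groenland, Joret, Nadara and Walczak [5] conjectured the bound $O(ab)$. Hatzel, Joret, Micek, Pilipczuk, Ueckerdt and Walczak [6] proved the conjecture with the bound $10ab$, which is tight up to a constant factor. To our knowledge, theirs is the only previous proof.

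We give a simpler proof of a stronger statement.

**Theorem 1.** *Let $a$ and $b$ be positive integers. Every graph of pathwidth less than $a$ with no induced path on $2^b$ vertices has treedepth at most $8ab$.*

A graph with no $2^b$-vertex path has no induced one, so Theorem 1 contains the theorem of [6].

**What is simpler.** The proof in [6] starts from Erde's theorem [4] that every graph has a *linked* path decomposition of optimal width. It then tracks up to $a$ systems of disjoint paths simultaneously, using a potential that is a sum of logarithms. The analysis involves a three-way splitting of intervals, a concavity estimate and two invariants, and the case $2^b<2a$ is treated separately.

Our proof needs none of these. It works in an arbitrary path decomposition, which it never rearranges, and it tracks a single vertex set $X$ whose deletion lowers the bound on the bag sizes by some number $k$. We show that after deleting at most $4k$ vertices, in every component either $X$ has halved or $k$ can be doubled. The new ingredient is Lemma 2, which applies Menger's theorem outwards from one bag. The resulting separators need not be bags, and this is why linkedness is unnecessary.

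**Credit and related results.** The idea of measuring progress by the vertices of disjoint paths crossing the decomposition, and of trading halving against a gain in connectivity, comes from [6]. Observation 3 rests on the folklore fact that in a connected graph a single path meets all nonempty bags; see, for example, [1, 7].

For induced paths, Chudnovsky, Codsi, Krnc and Milanič [1, Theorem 11] proved that $\operatorname{td}(G)\le (s-1)\operatorname{pw}(G)$ if $G$ has an edge and no induced $s$-vertex path. Theorem 1 makes the dependence on $s$ logarithmic. The argument of [6] can also be run with induced paths, but its bound then has an additional term of order $a\log a$.

## 2. Definitions and standard facts

Graphs are finite and simple. A *path decomposition* of $G$ is a sequence $(B_1,\dots,B_n)$ of subsets of $V(G)$, called *bags*, such that every edge has both ends in some bag, and the bags containing any given vertex form a nonempty consecutive subsequence. The *pathwidth* $\operatorname{pw}(G)$ is less than $a$ exactly when $G$ has a path decomposition with all bags of size at most $a$. An induced subgraph $C$ *inherits* the path decomposition with bags $B_i\cap V(C)$.

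The *treedepth* $\operatorname{td}(G)$ is the minimum height, counted in vertices, of an *elimination forest* of $G$. This is a rooted forest on $V(G)$ in which, of any two vertices adjacent in $G$, one is an ancestor of the other.

We use two immediate consequences of the definitions.

**(F1)** The bags that meet a connected subgraph are consecutive.

**(F2)** If $d\ge0$ and every component of $G-S$ has treedepth at most $d$, then $\operatorname{td}(G)\le |S|+d$.

For (F1), note that adjacent vertices share a bag. For (F2), arrange $S$ as a rooted path and hang the forests of the components below it.

An *$A$–$B$ path* is a path with one end in $A$ and the other in $B$. It may consist of a single vertex of $A\cap B$.

**Menger's theorem** (see [3, Theorem 3.3.1]). *For all $A,B\subseteq V(G)$ and $m\ge1$, either there are $m$ vertex-disjoint $A$–$B$ paths, or some set of fewer than $m$ vertices meets every $A$–$B$ path.*

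Each of the $m$ paths can be taken to be induced: replace it by a shortest path between its ends in the subgraph induced by its vertices.

## 3. The proof

Fix $b$. Throughout this section, all graphs are assumed to have no induced path on $2^b$ vertices. This property passes to induced subgraphs.

**Lemma 2.** *Let $B_t$ be a bag of a path decomposition $(B_1,\dots,B_n)$ of $G$, and let $m$ be a positive integer. There are sets $S,Y\subseteq V(G)$ with $|S|\le 2m$ and $|Y|\le 2m\cdot 2^b$ such that the following holds. If a component $C$ of $G-S$ meets $B_t$, then every bag $B_i$ that meets $C$ contains at least $m$ vertices of $Y$.*

*Proof.* Put $B_0=B_{n+1}=\emptyset$. Let $r\ge t$ be the least index such that $G$ does not have $m$ disjoint $B_t$–$B_r$ paths. It exists because $B_{n+1}$ is empty. By Menger's theorem, some set $S^+$ of fewer than $m$ vertices meets every $B_t$–$B_r$ path.

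If $r>t$, let $Y^+$ be the vertex set of $m$ disjoint induced $B_t$–$B_{r-1}$ paths. If $r=t$, let $Y^+=\emptyset$. Then $|Y^+|\le m2^b$, and by (F1) every bag $B_i$ with $t\le i<r$ contains at least $m$ vertices of $Y^+$.

Define $\ell\le t$, $S^-$ and $Y^-$ symmetrically, and put $S=S^-\cup S^+$ and $Y=Y^-\cup Y^+$. A component of $G-S$ that meets $B_t$ meets neither $B_\ell$ nor $B_r$. By (F1), it meets only bags $B_i$ with $\ell<i<r$, and each of these contains at least $m$ vertices of $Y$. ∎

For positive integers $a,k,j$ with $k\le a$, say that $G$ has **type $(a,k,j)$** if it has a path decomposition $(B_1,\dots,B_n)$ and a set $X\subseteq V(G)$ such that

$$
|X|\le 2k\cdot 2^j,\qquad\text{and}\qquad |B_i|\le a,\quad |B_i\setminus X|\le a-k\quad\text{for all } i.
$$

**Observation 3.** *Every connected graph of pathwidth less than $a$ has type $(a,1,b)$.*

*Proof.* Take a path decomposition whose bags are nonempty and have size at most $a$. Let $X$ be the vertex set of a shortest path from the first bag to the last. This path is induced, so $|X|<2^b$, and it meets every bag by (F1). ∎

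**Proposition 4.** *If $G$ has type $(a,k,j)$, then*

$$
\operatorname{td}(G)\le \Phi(a,k,j):=8b(a-k)+4kj .
$$

*Proof.* We use induction on the positive integer $\Phi=\Phi(a,k,j)$, noting that $\Phi\ge 4k$. By (F2) and the induction hypothesis, it suffices to find a set $S$ of at most $4k$ vertices such that every component of $G-S$ has a type $(a',k',j')$ with $\Phi(a',k',j')\le\Phi-4k$. Let $(B_1,\dots,B_n)$ and $X$ witness that $G$ has type $(a,k,j)$.

**Case 1: $j=1$.** Then $|X|\le 4k$, and we take $S=X$. Every component of $G-X$ inherits bags of size at most $a-k$; in particular, there is no component if $k=a$. By Observation 3, every component has type $(a-k,1,b)$, and

$$
\Phi(a-k,1,b)=8b(a-k)-4b\le\Phi-4k .
$$

**Case 2: $j\ge2$.** Let $t\ge1$ be the least index such that $B_1\cup\dots\cup B_t$ contains at least half of $X$. Then each of the two sets

$$
B_1\cup\dots\cup B_{t-1}\qquad\text{and}\qquad V(G)\setminus(B_1\cup\dots\cup B_t)
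$$

contains at most half of $X$. Apply Lemma 2 to $B_t$ with $m=2k$. This gives sets $S$ and $Y$ with $|S|\le4k$ and $|Y|\le 2(2k)\cdot2^b$. Let $C$ be a component of $G-S$, with its inherited path decomposition.

*Suppose $C$ misses $B_t$.* By (F1), $V(C)$ lies in one of the two displayed sets, so $|X\cap V(C)|\le 2k\cdot2^{j-1}$. Thus $X\cap V(C)$ witnesses that $C$ has type $(a,k,j-1)$, and

$$
\Phi(a,k,j-1)=\Phi-4k .
$$

*Suppose $C$ meets $B_t$.* Then every bag $B_i$ that meets $C$ contains at least $2k$ vertices of $Y$. Hence $2k\le a$, and every such bag has at most $a-2k$ vertices outside $Y$. Thus $Y\cap V(C)$ witnesses that $C$ has type $(a,2k,b)$, and

$$
\Phi(a,2k,b)=8b(a-2k)+8kb=8b(a-k)\le\Phi-4k .
$$

So $S$ is as required. ∎

*Proof of Theorem 1.* By Observation 3, every component of the graph has type $(a,1,b)$. By Proposition 4, every component has treedepth at most $8b(a-1)+4b\le 8ab$, and hence so does the graph. ∎

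## 4. Two remarks

**Non-integer $b$.** Theorem 1 also holds for $b=\log_2 s$, where $s\ge2$ is any integer. Allow real $j\ge1$, induct on $\lfloor\Phi\rfloor$, and use Case 1 whenever $1\le j<2$. In that range $2^j\le2j$, so Case 1 deletes at most $4kj$ vertices, while it lowers $\Phi$ by at least $4kj$. Nothing else changes. Thus every graph $G$ with no induced $s$-vertex path satisfies

$$
\operatorname{td}(G)\le 8(\operatorname{pw}(G)+1)\log_2 s .
$$

**Tightness.** The construction in [6] shows that Theorem 1 is tight up to a constant factor for all integers $a,b\ge2$. Take a path on $2^b-1$ vertices. Replace each vertex by a clique of size $q=\lfloor a/2\rfloor$ and each edge by a complete bipartite graph. The resulting graph has pathwidth less than $a$ and no induced $2^b$-vertex path.

In any elimination forest, the vertices of each clique lie on one root-to-leaf path. Select the deepest vertex of each of the $2^b-1$ cliques. The selected vertices form a $(2^b-1)$-vertex path in the graph, and such a path has treedepth $b$ [8, Chapter 6]. So some root-to-leaf path contains $b$ selected vertices, and therefore their entire cliques. The treedepth is thus at least $\lfloor a/2\rfloor\, b$.
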